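\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the smoothness of\\ H\"older-doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How smooth is the support of a measure that doubles almost exactly like
Lebesgue measure? David, Kenig and Toro \cite{DKT} treated this question in
codimension one, and Preiss, Tolsa and Toro \cite{PTT} in general. This note
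gives a short, self-contained proof of the general theorem.

We begin with the notation. Let $0<n<m$ be integers. Throughout, $\mu$ is a
positive Radon measure on $\RR^m$ and $\Sigma=\supp\mu$. Balls are open, and
$\omega_n$ is the volume of the unit ball of $\RR^n$. For $x\in\Sigma$ and
$r>0$ put $\mu_{x,r}(E)=r^{-n}\mu(x+rE)$ and
\[
\beta(x,r)=\beta_\mu(x,r)=\frac1r\,\min_P\,
\sup\{\dist(y-x,P):y\in\Sigma\cap B(x,r)\},
\]
where $P$ runs over the $n$-planes through the origin.

\begin{defn}
Given $\alpha>0$, we call $\mu$ \emph{$\alpha$-H\"older doubling} if every
compact $K\subset\Sigma$ admits a constant $C_K$ with
\begin{equation}\label{doubling}
\left|\frac{\mu(B(x,tr))}{\mu(B(x,r))}-t^n\right|\le C_Kr^\alpha
\qquad (x\in K,\ 0<r\le1,\ \tfrac12\le t\le1).
\end{equation}
\end{defn}

\begin{thm}[\cite{DKT}]
Let $m=n+1$ and let $\mu$ be $\alpha$-H\"older doubling. If $n\ge3$, assume
also that $\Sigma$ is Reifenberg flat with a small constant. Then $\Sigma$ is a
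$C^{1,\gamma}$ hypersurface for some $\gamma=\gamma(\alpha)>0$.
\end{thm}

Without flatness, singular points do occur: $\HH^3$ on the cone
$x_4^2=x_1^2+x_2^2+x_3^2$ satisfies \eqref{doubling} with $C_K=0$ \cite{KoP}.
The result we prove is the main theorem of \cite{PTT}, with an explicit
exponent.

\begin{thm}\label{main}
Let $\mu$ be an $\alpha$-H\"older doubling measure on $\RR^m$, and let
$\gamma=\frac{\alpha}{2(1+\alpha)}$. There is a closed set
$\Sing\subset\Sigma$ with $\HH^n(\Sing)=0$ such that $\Sigma\setminus\Sing$ is
an $n$-dimensional $C^{1,\gamma}$ submanifold of $\RR^m$. If $n=1$ or $2$, then
$\Sing$ is empty.
\end{thm}

The singular set was studied further by Lewis \cite{L} and Nimer \cite{N}, and
Tejeda \cite{T} obtained an anisotropic version in codimension one. As in
\cite{DKT} and \cite{PTT}, we first trade \eqref{doubling} for a condition on
densities.

\begin{defn}
The measure $\mu$ is \emph{$\ve$-uniform} in a ball $B$ if
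\[
|\mu(B(y,s))-\omega_ns^n|\le\ve\,\omega_ns^n
\quad\text{whenever $y\in\Sigma$ and $B(y,s)\subset B$.}
\]
It is \emph{uniform} if it is $0$-uniform in every ball. We write $\U$ for the
class of uniform measures whose support contains $0$.
\end{defn}

\begin{thm}\label{density}
Let $0<\gamma<\frac12$ and $D:\Sigma\to(0,\infty)$. Suppose that for every
compact $K\subset\Sigma$ there are $C_K,r_K>0$ such that
\begin{equation}\label{H}
\mu/D(x)\ \text{is $C_Kr^{2\gamma}$-uniform in $B(x,r)$}
\qquad(x\in K,\ 0<r\le r_K).
\end{equation}
Then the conclusion of Theorem \ref{main} holds with this $\gamma$.
\end{thm}

In particular, if $\mu(B(x,r))/\omega_nr^n=1+O(r^\alpha)$ locally uniformly on
$\Sigma$, with $0<\alpha<1$, we get the exponent $\alpha/2$. This is sharp,
because $\HH^n$ on any closed $C^{1,\gamma}$ submanifold satisfies \eqref{H}
with $D=1$, by the area formula for a graph over the tangent plane.

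The proof in \cite{PTT} analyzes an approximate quadratic equation for $\Sigma$
at $m-n+1$ scales, with $3(m-n)$ exponents to be adjusted. It also uses the
Reifenberg flatness results of \cite{KT} and \cite{DKT}, the topology of
Reifenberg flat sets, and Preiss's theorems \cite{Pr} on rectifiability and on
uniform measures. None of this is needed here. One compactness argument shows
that flatness in a single small ball forces $\beta$ to decay like a power
(Section 3), and flat balls are easy to find (Section 4). We take for granted
only basic measure theory \cite{M} and the Hermite expansion \cite{J}.

The closest work in method is Pigati's new proof \cite{Pi} of Preiss's theorem
that a uniform measure with a flat blow-down is flat. He also rescales the
tangential and normal variables differently and applies the heat semigroup to
the limit. Steps 2--4 in Section 3 parallel his argument. Like our Lemma
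\ref{liouville}, his Lemma 3.1 rests on a finite-dimensional span and on an
equality case in degree two. His results concern behavior at infinity, and his
limit function has constant modulus. Ours may grow like $|\xi|^{1+\gamma}$, and
allowing this growth is what yields a rate of decay. The general plan of
improving flatness by compactness is De Giorgi's, in a form found in \cite{S}
and \cite{CRS}. The use of Gaussian integrals and their Taylor expansions comes
from \cite{Pr} and \cite{KiP}.

\section{Preliminaries}

The four lemmas of this section are known, and we include their short proofs.
The first one, from \cite{DKT}, reduces Theorem \ref{main} to Theorem
\ref{density}.

\begin{lem}
Condition \eqref{doubling} implies \eqref{H}, for some $D$, with
$2\gamma=\frac{\alpha}{1+\alpha}$.
\end{lem}

\begin{proof}
The estimates below hold for small $r$, uniformly on compact subsets of
$\Sigma$. Let $d(x,r)=\log(\mu(B(x,r))/\omega_nr^n)$. By \eqref{doubling},
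$|d(x,tr)-d(x,r)|\le Cr^\alpha$ for $\frac12\le t\le1$. Summing over dyadic
scales, $d(x,r)$ has a finite limit $\log D(x)$ as $r\to0$, and
$|d(x,r)-\log D(x)|\le Cr^\alpha$. Let $y\in\Sigma\cap B(x,r)$ and
$\rho=r^{1/(1+\alpha)}$. The inclusions $B(x,\rho)\subset B(y,\rho+r)$ and
$B(y,\rho)\subset B(x,\rho+r)$ give
\[
|\log D(x)-\log D(y)|\le C\rho^\alpha+nr/\rho\le Cr^{2\gamma}.
\]
Hence $|d(y,s)-\log D(x)|\le Cr^{2\gamma}$ for $s\le r$.
\end{proof}

\begin{lem}\label{compact}
Let $\mu_j$ be $\ve_j$-uniform in $B(0,R_j)$, with $0\in\supp\mu_j$,
$\ve_j\to0$ and $R_j\to\infty$. Then a subsequence converges weakly to some
$\nu\in\U$, and the supports converge locally in the Hausdorff sense.
\end{lem}

\begin{proof}
The masses are locally bounded, so a subsequence has a weak limit $\nu$. If $y$
is a cluster point of points $y_j\in\supp\mu_j$, then
$\nu(B(y,s_1))\le\omega_ns^n\le\nu(B(y,s_2))$ for $s_1<s<s_2$. So
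$\nu(B(y,s))=\omega_ns^n$ for all $s$, and $y\in\supp\nu$. Conversely, a ball
centered on $\supp\nu$ meets $\supp\mu_j$ for all large $j$.
\end{proof}

Thus, under \eqref{H}, the measures $\mu_{x,r}/D(x)$ have subsequential limits
in $\U$ as $r\to0$. We call these \emph{tangent measures} at $x$. Likewise, for
$\nu\in\U$ the subsequential limits of $\nu_{0,R}$ as $R\to\infty$ are its
\emph{blow-downs}.

\begin{lem}\label{plane}
If $\nu\in\U$ is supported in an $n$-plane $P$, then $\nu$ is Lebesgue measure
on $P$.
\end{lem}

\begin{proof}
The derivative of $\nu$ with respect to Lebesgue measure on $P$ is $1$ at every
point of $\supp\nu$. So $\nu$ is Lebesgue measure restricted to $\supp\nu$.
This set has full measure in $P$, since $\nu(B(0,s))=\omega_ns^n$ for all $s$.
\end{proof}

For $n$-planes $P,Q$ through $0$, let $|P-Q|$ be the norm of the difference of
the orthogonal projections onto them.

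\begin{lem}\label{tilt}
Let $x\in\Sigma$ and let $\mu$ be $\frac12$-uniform in $B(x,r)$. If
$\Sigma\cap B(x,r)$ lies within distance $\ve r$ of both $x+P$ and $x+Q$, then
$|P-Q|\le C(n,m)\,\ve$.
\end{lem}

\begin{proof}
Assume $x=0$, $r=1$. The part of $\Sigma\cap B(0,\frac12)$ within distance $c$
of a subspace of dimension less than $n$ is covered by $Cc^{1-n}$ balls of
radius $c$ centered on it. Its measure is thus at most $Cc<\mu(B(0,\frac12))$,
if $c=c(n,m)$ is small. So we can choose $y_1,\dots,y_n\in\Sigma\cap B(0,1)$,
each at distance at least $c$ from the span of the earlier ones. A unit vector
of their span $W$ is a combination of the $y_i$ with bounded coefficients.
Hence $|W-P|\le C\ve$ and $|W-Q|\le C\ve$.
\end{proof}

\section{Improvement of the flatness of $\Sigma$}

Fix $0<\gamma<\frac12$. The main estimate is the following.

\begin{prop}\label{decay}
There is $\eta=\eta(n,m,\gamma)\in(0,\frac12)$ for which the following holds.
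Suppose that $0\in\Sigma$, that $\beta(0,1)\le\eta^2$, and that $\mu$ is
$\eta^3r^{2\gamma}$-uniform in $B(0,r)$ for all $r\le1$. Then
$\beta(0,r)\le\eta r^\gamma$ for $r=1,\frac12,\frac14,\dots$
\end{prop}

Its proof requires a Liouville theorem. Let
$G_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$, for $x$ in $\RR^n$ or in $\RR^m$. Write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of
$L^2(\RR^n,G_1\,d\xi;\RR^{m-n})$. This space is the orthogonal sum of the
finite-dimensional spaces $H_d$ of Hermite polynomials of degree $d\ge0$, where
$H_0$ consists of the constants and $H_1$ of the linear maps. For
$0<\lambda\le1$ the operator
\[
T_\lambda g(\xi)=\int_{\RR^n}g\bigl(\lambda\xi+\sqrt{1-\lambda^2}\,\zeta\bigr)
G_1(\zeta)\,d\zeta
\]
acts on $H_d$ as multiplication by $\lambda^d$ (Mehler's formula, see
\cite{J}). Matrices carry the Hilbert--Schmidt scalar product.

\begin{lem}\label{liouville}
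Let $f:\RR^n\to\RR^{m-n}$ be measurable, with
$|f(\xi)|\le C(1+|\xi|)^{1+\gamma}$, and put $f_r(\xi)=f(r\xi)$. If
\begin{equation}\label{twoscale}
\|f_r\|^2+\lambda^2\|f_R\|^2=2\langle f_r,T_\lambda f_R\rangle
\qquad(0<r\le R,\ \lambda=r/R),
\end{equation}
then $f$ agrees almost everywhere with a linear map.
\end{lem}

\begin{proof}
Constants here may depend on $f$. Write $f_r(\xi)=b_r+rA_r\xi+g_r(\xi)$ with
$g_r\perp H_0\oplus H_1$, and form the finite-dimensional vectors
\begin{align*}
u(r)&=\bigl(1,\ r^{-2}\|f_r\|^2,\ r^{-2}b_r,\ A_r\bigr),\\
w(R)&=\bigl(\tfrac12\|f_R\|^2,\ \tfrac12R^2,\ -R^2b_R,\ -R^2A_R\bigr).
\end{align*}
After division by $2\lambda^2$, \eqref{twoscale} reads
\begin{equation}\label{uw}
u(r)\cdot w(R)=\lambda^{-2}\langle g_r,T_\lambda g_R\rangle .
\end{equation}
The right side is at most $\|g_r\|\|g_R\|$ in absolute value. Let $V$ be the
span of all the $u(r)$. Finitely many of them form a basis of $V$, so for all
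large $R$
\begin{equation}\label{key}
|u\cdot w(R)|\le C|u|\,\|g_R\|\qquad\text{for every }u\in V.
\end{equation}
We apply this to three vectors $u$.

First take $u=u(R)$. Since $u(R)\cdot w(R)=\|g_R\|^2$, we get
\begin{equation}\label{gR}
\|g_R\|\le C|u(R)|\le CR^{2\gamma}.
\end{equation}
The relation $f_r(\xi)=f_R(\lambda\xi)$ means that
\begin{equation}\label{dilate}
g_R(\lambda\xi)=(b_r-b_R)+r(A_r-A_R)\xi+g_r(\xi).
\end{equation}
For $\frac12\le\lambda\le1$ the left side has norm at most $2^{n/2}\|g_R\|$, so
$|b_r-b_R|+r|A_r-A_R|\le CR^{2\gamma}$. As $2\gamma<1$, summation over dyadic
scales shows that $b_R=o(R)$ and that $A_R$ has a limit $A$ as $R\to\infty$.
Therefore
\[
u(R)\to u_\infty=(1,|A|^2,0,A)\in V,
\]
and $M=\limsup_{R\to\infty}\|g_R\|$ is finite by \eqref{gR}.

Next take $u=u(R)-u(R/2)$, which tends to $0$. By \eqref{uw} and \eqref{key},
\[
\langle g_{R/2},4T_{1/2}\,g_R\rangle=\|g_R\|^2+o(1).
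\]
Split $g_R=p_R+q_R$ with $p_R\in H_2$ and $q_R\perp H_2$. Let $R\to\infty$
along a sequence for which $\|g_R\|\to M$ and $p_R\to p\in H_2$. The operator
$4T_{1/2}$ fixes $p_R$, and
$\|4T_{1/2}\,g_R\|^2\le\|g_R\|^2-\frac34\|q_R\|^2$. Hence
\[
\|g_{R/2}-4T_{1/2}\,g_R\|^2+\tfrac34\|q_R\|^2
\le\|g_{R/2}\|^2-\|g_R\|^2+o(1)\le o(1).
\]
So both $g_R$ and $g_{R/2}$ tend to $p$. By \eqref{dilate}, $p(\xi/2)-p(\xi)$
is then affine. This forces $p=0$, and so $M=0$.

Finally take $u=u_\infty$. This gives
\[
|b_R|^2\le\|f_R-RA\xi\|^2=2u_\infty\cdot w(R)\le C\|g_R\|\to0,
\]
so $R^{-2}w(R)\to(\frac12|A|^2,\frac12,0,-A)$. Divide \eqref{uw} by $R^2$ and
let $R\to\infty$ with $r=1$. The result is $\frac12\|f-A\xi\|^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Suppose that there are counterexamples $\mu_j$ with $\eta_j\to0$. We omit the
index $j$ and pass to subsequences freely. Constants do not depend on $j$.

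\medskip\noindent\emph{Step 1: rescaling.}
Let $1/L$ be the largest dyadic radius at which the conclusion fails, and put
$\delta=\eta L^{-\gamma}$. Since $\delta<\beta(0,1/L)\le L\eta^2$, we have
$\eta>L^{-1-\gamma}$, and thus
\begin{equation}\label{sizes}
L^{-2}\le\delta\le\eta\to0 .
\end{equation}
Replace $\mu$ by $\mu_{0,1/L}$. Now $\beta(0,1)>\delta$, while
$\beta(0,\rho)\le\delta\rho^\gamma$ for $\rho=2,4,\dots,L$, and
\begin{equation}\label{unif}
\mu\ \text{is $\eta\delta^2\rho^{2\gamma}$-uniform in $B(0,\rho)$ for all
$\rho\le L$.}
\end{equation}
In particular $\mu$ is $\eta^3$-uniform in $B(0,L)$.

Let $\Gamma=\Sigma\cap B(0,L)$ and let $P_\rho$ be an optimal plane for
$\beta(0,\rho)$. Rotate so that $P_2=\RR^n$, and write
$x=(x',x'')\in\RR^n\times\RR^{m-n}$. Lemma \ref{tilt}, summed over dyadic
scales, gives $|P_\rho-P_2|\le C\delta\rho^\gamma$. So
$|x''|\le C\delta\rho^{1+\gamma}\le C\eta\rho$ on $\Sigma\cap B(0,\rho)$, for
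$\rho=2,4,\dots,L$. Choosing the least such $\rho>|x|$, we find for large $j$
that
\begin{equation}\label{height}
|x''|\le1+|x'|\quad\text{and}\quad|x''|\le C\delta(1+|x'|)^{1+\gamma}
\qquad(x\in\Gamma).
\end{equation}

\medskip\noindent\emph{Step 2: $\Gamma$ has no large holes.} We claim that
\begin{equation}\label{holes}
\dist(\xi,\Gamma)\le C\delta(1+|\xi|)^3\qquad(\xi\in\RR^n).
\end{equation}
If not, there are points $\xi=\xi_j$ for which $h=\dist(\xi,\Gamma)$ satisfies
$\delta(1+|\xi|)^3=o(h)$. As $h\le|\xi|$, \eqref{sizes} gives $|\xi|=o(L)$. So
the distance $h$ is attained at some $x\in\Gamma$, and by Lemma \ref{compact}
the measures $\mu_{x,h}$ converge to some $\nu\in\U$. By \eqref{height},
$\RR^n$ contains both $\supp\nu$ and the point $e=\lim(\xi-x)/h$. But
$\nu(B(e,1))=0$, which contradicts Lemma \ref{plane}.

\medskip\noindent\emph{Step 3: Gaussian averages.}
Write $O^*(a)$ for a function of $x$ bounded by $Ca(1+|x|)^C$, where $C$ may
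depend on the parameter $t>0$ below. For $x\in\Gamma$, $s>0$ and $\rho=|x|+s$,
\[
|\mu(\Gamma\cap B(x,s))-\omega_ns^n|\le C\eta\delta^2(1+\rho)^{n+6}.
\]
For $\rho\le L$ this follows from \eqref{unif}. For $\rho>L$ both terms on the
left are at most $C\rho^n$, and $\eta\delta^2\ge\rho^{-6}$ by \eqref{sizes}.
Integrating in $s$ against the radial derivative of $G_t$, we obtain
\begin{equation}\label{gauss}
\int_\Gamma G_t(x-y)\,d\mu(y)=1+O^*(\eta\delta^2)\qquad(x\in\Gamma).
\end{equation}
Let $\sigma$ be the projection of $\mu|_\Gamma$ onto $\RR^n$, and let
$U_t=G_t*\sigma-1$. Then $U_{s+t}=G_s*U_t$. By \eqref{unif} and \eqref{height},
$\sigma(B(0,\rho))\le C(1+\rho)^n$ for all $\rho$, so $U_t=O^*(1)$. In
\eqref{gauss} we substitute
\[
G_t(x-y)=G_t(x'-y')\Bigl(1-\frac{|x''-y''|^2}{2t}
+O\bigl(t^{-2}|x''-y''|^4\bigr)\Bigr).
\]
Using \eqref{height} and $\delta^4\le\eta\delta^2$, we get for $x\in\Gamma$
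\begin{equation}\label{expand}
2t\,U_t(x')=\int_\Gamma|x''-y''|^2\,G_t(x'-y')\,d\mu(y)+O^*(\eta\delta^2).
\end{equation}
In particular $U_t=O^*(\delta^2)$ on the projection of $\Gamma$.

This bound extends to all of $\RR^n$. Indeed, suppose that $U_t=O^*(a)$ on
$\RR^n$ for every $t$. Then $\nabla U_t=\nabla G_{t/2}*U_{t/2}=O^*(a)$, and
\eqref{holes} improves the bound to $U_t=O^*(\delta^2+a\delta)$. Using this
with $a=1$ and then with $a=\delta$, we see that $U_t$, and hence
$\nabla U_t$, is $O^*(\delta^2)$.

By the Arzel\`a--Ascoli theorem we may assume that $2\delta^{-2}U_t$ converges
locally uniformly to a function $v_t$ for every rational $t>0$. By the
semigroup law and dominated convergence, the same then holds for all $t>0$, and
$v_{s+t}=G_s*v_t$.

\medskip\noindent\emph{Step 4: the limit.}
By \eqref{height} and Lemmas \ref{compact} and \ref{plane}, $\sigma$ converges
weakly to Lebesgue measure. Put $z(x)=x''/\delta$. By \eqref{height}, we may
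assume that the projections onto $\RR^n$ of $z\,\mu|_\Gamma$ and
$|z|^2\mu|_\Gamma$ converge weakly to $f\,d\xi$ and $F\,d\xi$, where, by the
Cauchy--Schwarz inequality,
\[
|f|^2\le F\le C(1+|\xi|)^{2+2\gamma}.
\]
These projections have uniformly polynomial growth, so their convolutions with
$G_t$ converge locally uniformly. Dividing \eqref{expand} by $\delta^2$ we find
that, uniformly for $x\in\Gamma$ in any fixed ball,
\begin{equation}\label{point}
|z(x)|^2-2z(x)\cdot(G_t*f)(x')+(G_t*F)(x')-t\,v_t(x')\to0 .
\end{equation}
Integration against $\varphi(x')\,d\mu|_\Gamma(x)$, with $\varphi\in C_c(\RR^n)$
arbitrary, gives
\begin{equation}\label{ae}
F-2f\cdot(G_t*f)+G_t*F=t\,v_t\qquad\text{a.e.\ in }\RR^n.
\end{equation}
Let $N(t)=\int FG_t\,d\xi$. At $x=0$, \eqref{point} says that $t\,v_t(0)=N(t)$.
Hence $\int v_tG_s\,d\xi=v_{s+t}(0)=N(s+t)/(s+t)$, and integrating \eqref{ae}
against $G_s$ yields
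\[
N(s)+\frac{s}{s+t}\,N(s+t)=2\int f\cdot(G_t*f)\,G_s\,d\xi .
\]
Letting $t\to0$ gives $\int(F-|f|^2)G_s\,d\xi=0$, so $F=|f|^2$ a.e. With
$s=r^2$ and $s+t=R^2$, the last display is now exactly \eqref{twoscale} (which
is trivial for $r=R$). By Lemma \ref{liouville}, $f(\xi)=A\xi$ for some matrix
$A$.

It follows that $G_t*f=A\xi$. By \eqref{ae} and continuity,
$G_t*F-t\,v_t=|A\xi|^2$ everywhere. So \eqref{point} becomes
$|z(x)-Ax'|^2\to0$. Thus $\Sigma\cap B(0,1)$ lies within $o(\delta)$ of the
graph of $\delta A$, contrary to $\beta(0,1)>\delta$.
\end{proof}

The passage from decay to smoothness is standard; compare
\cite[Proposition 9.1]{DKT}.

\begin{cor}\label{regular}
Assume \eqref{H}, and let $K\subset\Sigma$ be compact. If $x_0\in K$, $r$ is
small enough (depending on $\mu$ and $K$), and $\beta(x_0,2r)\le\eta^2/4$, then
$\Sigma\cap B(x_0,r)$ is an $n$-dimensional $C^{1,\gamma}$ submanifold.
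\end{cor}

\begin{proof}
Let $x\in\Sigma\cap B(x_0,r)$. Then $\beta(x,r)\le\eta^2$, and for small $r$
Proposition \ref{decay} applies to $\mu_{x,r}/D(x)$. Hence
$\beta(x,s)\le Cs^\gamma$ for $s\le r$, where constants may now depend on $r$.
By Lemma \ref{tilt} the optimal planes at the scales $s=2^{-i}r$ converge, at
the rate $Cs^\gamma$, to a plane $P_x$. For $x,y\in\Sigma\cap B(x_0,r)$ with
$|x-y|<r/2$ we get
\begin{equation}\label{whitney}
\dist(y-x,P_x)\le C|x-y|^{1+\gamma},\qquad|P_x-P_y|\le C|x-y|^\gamma .
\end{equation}
The first bound holds in fact for all $y\in\Sigma\cap B(x,r)$, and the second
follows from it by Lemma \ref{tilt} in $B(x,|x-y|)$.

Take any point of $\Sigma\cap B(x_0,r)$ as the origin, with $P_0=\RR^n$. By
\eqref{whitney}, for small $s$ the set $E=\Sigma\cap\overline B(0,4s)$ is the
graph of a $1$-Lipschitz function $\phi$ over a compact set $E'\subset\RR^n$,
and each $P_x$ with $x\in E$ is the graph of a linear map $A_x$ of norm at most
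$1$.

Suppose that some $\xi\in\RR^n$ with $|\xi|<s$ is not in $E'$. Choose $x\in E$
with $x'$ nearest to $\xi$. Then $|x|\le2|x'|<4s$, so $|y'-\xi|\ge|x'-\xi|$ for
all $y\in\Sigma$ near $x$. A tangent measure at $x$ is therefore supported in
the half-plane $\{y\in P_x:y'\cdot(x'-\xi)\ge0\}$, which contradicts Lemma
\ref{plane}. So $\phi$ is defined for all $|\xi|<s$. By \eqref{whitney} it is
differentiable there, and its derivative $x'\mapsto A_x$ is H\"older continuous
with exponent $\gamma$.
\end{proof}

\section{On the flatness of uniform measures}

It remains to find balls to which Corollary \ref{regular} applies. The next
proposition supplies them. We first deduce the theorem from it, and prove it
afterwards.

\begin{prop}\label{flatball}
For $\nu\in\U$ and $\ve>0$ there are $y\in\supp\nu$ and $\rho>0$ with
$\beta_\nu(y,\rho)<\ve$. If $n\le2$, one can take $y=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{density}]
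Let $\Sing$ be the set of points of $\Sigma$ near which $\Sigma$ is not an
$n$-dimensional $C^{1,\gamma}$ submanifold. It is closed. Given $x\in\Sigma$,
take a tangent measure $\nu=\lim\mu_{x,r_j}/D(x)$, and choose $y\in\supp\nu$
and $\rho>0$ with $\beta_\nu(y,4\rho)<\eta^2/8$. Since the supports converge,
there are $y_j\in\Sigma$ with $(y_j-x)/r_j\to y$, and
$\beta(y_j,2\rho r_j)\le\eta^2/4$ for large $j$. By Corollary \ref{regular},
$B(y_j,\rho r_j)$ does not meet $\Sing$.

If $n\le2$ we can take $y_j=x$, so $\Sing$ is empty. In general, by \eqref{H},
$B(y_j,\rho r_j)$ carries a fixed fraction of the mass of the larger ball
$B(x,(|y|+2\rho)r_j)$. So no point is a $\mu$-density point of $\Sing$, and
$\mu(\Sing)=0$ \cite[Corollary 2.14]{M}. Finally, \eqref{H} shows that $D(x)$
is the $n$-dimensional density of $\mu$ at $x$. By \cite[Theorem 6.9]{M},
$\HH^n(\Sing\cap\{D>1/i\})\le Ci\,\mu(\Sing)=0$ for every $i\ge1$. Hence
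$\HH^n(\Sing)=0$.
\end{proof}

Proposition \ref{flatball} and the following lemma are consequences of Preiss's
results \cite{Pr}. The linear algebra behind \eqref{key} gives a quick direct
proof.

\begin{lem}\label{cone}
Let $\nu_\infty$ be a blow-down of $\nu\in\U$. Then
\begin{equation}\label{lines}
(G_t*\nu_\infty)(\tau x)=1\qquad(x\in\supp\nu_\infty,\ \tau\in\RR,\ t>0),
\end{equation}
and $\supp\nu_\infty$ is a union of lines through $0$.
\end{lem}

\begin{proof}
Fix $t>0$ and an integer $N\ge0$. Let $\Phi_R=G_t*\nu_{0,R}-1$ and
$\Phi_\infty=G_t*\nu_\infty-1$, and let $p_R$ and $p_\infty$ be their Taylor
polynomials of degree $N$ at $0$. Since $\nu_{0,R}$ is uniform, $\Phi_R$
vanishes on its support. Each derivative of $\Phi_R$ is bounded independently
of $R$, and converges to that of $\Phi_\infty$ along the blow-down sequence.

For each fixed $x\in\supp\nu$, Taylor's formula thus gives
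$p_R(x/R)=O(R^{-N-1})$. But $p_R(x/R)$ is a linear function of the vector
$u(x)$ of all monomials in $x$ of degree at most $N$. Finitely many of the
vectors $u(x)$, $x\in\supp\nu$, form a basis of their span. Hence
\[
|p_R(x/R)|\le CR^{-N-1}(1+|x|)^N\qquad(x\in\supp\nu,\ R\ge1),
\]
with $C$ independent of $x$ and $R$. It follows that
$|p_R(x)|\le CR^{-1}(1+|x|)^N$ on $\supp\nu_{0,R}$, and so $p_\infty=0$ on
$\supp\nu_\infty$.

As $N$ is arbitrary, every homogeneous part of the entire function
$\Phi_\infty$ vanishes on $\supp\nu_\infty$. This proves \eqref{lines}. The
last assertion follows because $G_t*\nu_\infty\to0$ off the support as $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flatball}]
We use the usual dimension reduction of Marstrand and Federer. Let
$\mathcal F\subset\U$ be the weak closure of
$\{\nu_{y,\rho}:y\in\supp\nu,\ \rho>0\}$. Since supports converge, it is enough
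to find a member of $\mathcal F$ supported in an $n$-plane. For the same reason
$\mathcal F$ contains all tangent measures and blow-downs of its members.

Let $V$ be a subspace of largest dimension such that the support $S$ of some
member of $\mathcal F$ satisfies $S+V=S$. Passing to a blow-down, we may assume
by Lemma \ref{cone} that $S$ is a cone. Suppose that $x\in S\setminus V$. If
$y_j\in S$, $\rho_j\to0$ and $(y_j-x)/\rho_j\to y$, then
$((1+\tau\rho_j)y_j-x)/\rho_j\to y+\tau x$ for every $\tau\in\RR$. So the
support of a tangent measure at $x$ is invariant under $V+\RR x$, contrary to
the choice of $V$. Thus $S=V$. Counting disjoint small balls centered on $V$ in
the unit ball shows that $\dim V\le n$. This proves the first assertion.

Now let $n\le2$. It suffices to show that a blow-down $\nu_\infty$ of $\nu$ has
its support $S$ in an $n$-plane. Let $X$ be a random vector with law
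$G_1\nu_\infty$. By uniformity, $\mathbb E|X|^2=n$ and
$\mathbb P(|X|<s)\le Cs^n$. For a unit vector $e\in S$, \eqref{lines} with
$t=1$ reads $\mathbb E\exp(\tau\,e\cdot X)=\exp(\tau^2/2)$, so $e\cdot X$ is a
standard normal variable.

Choose a unit vector $e_1\in S$. If $n=2$, there is also a unit vector
$e_2\in S$ orthogonal to $e_1$. Otherwise $|x|\le C|e_1\cdot x|$ on the closed
cone $S$, and then $\mathbb P(|e_1\cdot X|<s)\le Cs^2$, which is false for a
normal variable and small $s$. So for $n=1$ and for $n=2$,
\[
\mathbb E\sum_{i=1}^n(e_i\cdot X)^2=n=\mathbb E|X|^2 .
\]
Therefore $S$ lies in the span of $e_1,\dots,e_n$.
\end{proof}

\end{document}
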